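\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{examples}[theorem]{Examples}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Thermal Wigner functions of anharmonic oscillators]{Negativity of the Wigner function of anharmonic oscillators at every temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the sign of the Wigner function of the Gibbs state of $H=-\Delta+V$ on $\RR^d$. For polynomial potentials we prove, in every dimension and at every temperature, that this function is non-negative only if $V$ is quadratic. Hence no amount of heating turns the Gibbs state of an anharmonic oscillator into a mixture of Gaussian states. This follows from an extension of Hudson's theorem to mixed states: if $V$ has degree $2m\ge4$ and $c$ is large, then no state dominated by a multiple of $\exp(-cH^{(m+1)/(2m)})$ has a non-negative Wigner function. For small $c$ such states exist. We also obtain negativity at every temperature for two classes of non-polynomial potentials.
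\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results and outline of paper}

A \emph{state} is a positive semi-definite operator $\rho$ on $L^2(\RR^d)$ of trace one. If $K$ is its integral kernel, its \emph{Wigner function} is
\begin{equation}\label{eq:wigner}
W_\rho(x,p)=\pi^{-d}\int_{\RR^d}K(x+y,x-y)\,e^{-2ip\cdot y}\,dy\qquad (x,p\in\RR^d).
\end{equation}
This real function has the position and momentum distributions of $\rho$ as its marginals, but it may take negative values. We are interested in the Gibbs states
\[
\rho_\beta=\frac{e^{-\beta H}}{\tr e^{-\beta H}},\qquad H=-\Delta+V,
\]
where $\beta>0$ is the inverse temperature. The potential is bounded below, and after adding a constant we may assume $V\ge0$.

For quadratic $V$, Mehler's formula shows that $W_{\rho_\beta}$ is a Gaussian. For other potentials, Hudson's theorem \cite{Hu,SC} implies that the ground state has a Wigner function with negative values, and by continuity so does $\rho_\beta$ at low temperature. At high temperature, on the other hand, $W_{\rho_\beta}$ is approximated by the strictly positive Boltzmann distribution. It is therefore natural to ask whether the negative values disappear altogether above some temperature.

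We settle this question for all polynomial potentials. The following statement summarises Theorem~\ref{thm:main}, Corollary~\ref{cor:gibbs} and Theorem~\ref{thm:sharp}. Inequalities between operators are meant in the sense of quadratic forms.

\begin{theorem}\label{thm:intro}
Let $V\ge0$ be a polynomial on $\RR^d$ of degree $2m\ge4$, and put $\gamma=\frac{m+1}{2m}$.
\begin{enumerate}[\upshape(i)]
\item Let $\beta>0$ and let $e^{-\beta H}$ be of trace class. For every $x\in\RR^d$, the function $W_{\rho_\beta}(x,\cdot)$ takes negative values at arbitrarily large momenta.
\item If $c$ is sufficiently large, then no state that satisfies $\rho\le Ce^{-cH^\gamma}$ for some $C>0$ has a non-negative Wigner function.
\item If $c>0$ is sufficiently small, then there is a state with non-negative Wigner function that satisfies $\rho\le Ce^{-cH^\gamma}$ for some $C>0$.
\end{enumerate}
\end{theorem}

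Thus the Gibbs state of a polynomial potential has a non-negative Wigner function if and only if the potential is quadratic. The leading part of $V$ is allowed to vanish in some directions, and no symmetry or convexity is needed. Since $\gamma<1$, part (ii) applies to every state whose energy distribution has a finite exponential moment. Part (iii) shows that the exponent $\gamma$ is optimal.

In Section~\ref{sec:frame} we represent the kernel of a state by solutions of an elliptic equation and recall some complex analysis. Section~\ref{sec:est} contains the estimates for these solutions. Theorem~\ref{thm:intro} is proved in Section~\ref{sec:poly}. Section~\ref{sec:nonpoly} treats potentials with exponential walls and potentials that are analytic on only part of $\RR^d$. We do not resolve the question for every non-polynomial potential; see the open problem at the end.

\subsection{Earlier work on the sign of thermal Wigner functions}

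Wigner introduced \eqref{eq:wigner} in order to compute quantum corrections to thermal equilibrium \cite{Wi}. Semiclassical approximations of $W_{\rho_\beta}$ are still being developed, see for instance \cite{OIB}, but they do not determine its sign far out in phase space. Bondar, Campos, Cabrera and Rabitz \cite{BCCR} computed $W_{\rho_\beta}$ for a quartic double well and described it as positive. Theorem~\ref{thm:intro} shows that this cannot hold exactly, however small the negative values may be. Negative values have been observed numerically for the particle in a box \cite{Ki} and, at fixed temperatures, for several wells \cite{LVWH}. Moore and Filip \cite{MF} showed by an explicit formula that a cubic phase gate produces negativity from a Gaussian thermal state of any temperature. To our knowledge, the sign of $W_{\rho_\beta}$ at high temperature had not been determined for any anharmonic polynomial potential.

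Hudson \cite{Hu}, and Soto and Claverie \cite{SC} for $d\ge2$, proved that a pure state has a non-negative Wigner function only if it is Gaussian. The problem of extending this to mixed states goes back to \cite{Hu}. Br\"ocker and Werner \cite{BW} showed that the mixed case is much richer, and Mandilara, Karpov and Cerf \cite{MKC} obtained necessary conditions in terms of purity. De Gosson and Luef \cite{dGL} bounded the Gaussian decay of the Wigner function of an arbitrary state, regardless of its sign. Parts (ii) and (iii) of Theorem~\ref{thm:intro} identify the order of decay of the energy distribution at which non-negativity becomes impossible.

In finite-dimensional systems, several quantum features do vanish exactly at a finite temperature. High-temperature Gibbs states of local spin systems are separable, by Bakshi, Liu, Moitra and Tang \cite{BLMT}. Those of local fermionic systems are mixtures of Gaussian states, by Ramkumar, Cai, Tong and Jiang \cite{RCTJ}. Theorem~\ref{thm:intro} shows that the analogue of the latter result for oscillators fails already with one degree of freedom. There is a similar contrast in time. For quadratic Hamiltonians, decoherence makes the Wigner function non-negative after a finite time \cite{DK,BO}. For anharmonic ones, approximations by Gaussian mixtures are known \cite{HRR}, but Corollary~\ref{cor:dyn} shows that no dynamics which relaxes to the Gibbs state can remove the negativity.

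\subsection{A glimpse of ridge functions}

If the Fourier transform $\phi$ of a positive measure is entire, it has the \emph{ridge property} $|\phi(z)|\le\phi(i\Im z)$. Marcinkiewicz \cite{Ma} deduced that the exponential of a polynomial of degree greater than two is never such a transform.

If $W_\rho\ge0$, then $\phi(t)=K(x+t\omega,x-t\omega)$ is the Fourier transform of a positive measure for every $x$ and every direction $\omega$. We have no formula for $\phi$, but two upper bounds are enough. On the real axis, comparison with a positive supersolution gives decay like $e^{-A|t|^{m+1}}$. On the imaginary axis the eigenvalue equation turns into a wave equation, and an energy estimate bounds the growth by $e^{B|t|^{m+1}}$. These bounds are incompatible with the ridge property once $B\sin^m(\pi/2m)<A$. We verify this inequality in every dimension by choosing for $\omega$ a direction in which the leading part of $V$ is largest. The margin is small for $m=2$ and $m=3$, so the constants matter.

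\section{Fixing the framework}\label{sec:frame}

Throughout, $C$ denotes positive constants that may change from line to line, $B(x,r)$ is an open ball, and $F^\pm=\max\{\pm F,0\}$ for real $F$.

\subsection{States and elliptic equations}

\begin{setting}[Main Setting]\label{set:main}
Let $V\colon\RR^d\to[0,\infty)$ be continuous, and let $H$ be the self-adjoint closure of $-\Delta+V$ on $C_c^\infty(\RR^d)$. Let $g\colon[0,\infty)\to(0,\infty)$ be continuous, with
\[
N(\tau)\coloneqq\sup_{k\ge0}e^{\tau k}g(k^2)<\infty\qquad\forall\,\tau\ge0.
\]
Let $\rho$ be a state such that $\rho\le Cg(H)^2$, and let $(\psi_j)$ be an orthonormal basis of eigenvectors of $\rho$.
\end{setting}

The Gibbs state fits into this setting with $g(E)=e^{-\beta E/2}$. We remove the spectral parameter by adding a variable $\tau$, a device familiar from the work of Jerison and Lebeau \cite{JL}.

\begin{lemma}\label{lem:lift}
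In Setting~\ref{set:main}, there is a linear map $f\mapsto U_f$ from $L^2(\RR^d)$ to the $C^1$ weak solutions of $\Delta_{x,\tau}U=V(x)U$ on $\RR^{d+1}$ with the following properties. We write $U_j=U_{\psi_j}$.
\begin{enumerate}[\upshape(i)]
\item $U_f(\cdot,0)=\rho^{1/2}f$ and $|U_f(x,\tau)|\le CN(|\tau|+1)\|f\|_2$.
\item If a linear functional $\Lambda$ satisfies $|\Lambda U_f|\le M\|f\|_2$ for all $f$, then $\sum_j|\Lambda U_j|^2\le M^2$.
\item The state $\rho$ has the bounded continuous kernel
\begin{equation}\label{eq:kernel}
K(u,v)=\sum_jU_j(u,0)\overline{U_j(v,0)}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\|\rho^{1/2}f\|_2\le C\|g(H)f\|_2$, there is a bounded operator $S$ with $\rho^{1/2}=S^*g(H)=g(H)S$. Put
\[
U_f(\cdot,\tau)=\cosh(\tau\sqrt H)\,g(H)Sf.
\]
Then $\partial_\tau^2U_f=HU_f$, which is the stated equation, and $U_f\in C^1$ by elliptic regularity. Moreover, $\|U_f(\cdot,\tau)\|_2\le CN(|\tau|)\|f\|_2$. By Kato's inequality, $\Delta|U_f|\ge V|U_f|\ge0$. The mean value inequality on unit balls now gives the pointwise bound.

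(ii) This is Bessel's inequality for the vector that represents $f\mapsto\Lambda U_f$.

(iii) Formula \eqref{eq:kernel} is the spectral decomposition of $\rho$. Apply (ii) to $U\mapsto U(u,0)$ to get boundedness. Apply it to $U\mapsto U(u,0)-U(u',0)$, together with interior gradient estimates, to get continuity.
\end{proof}

By \eqref{eq:kernel} and the Cauchy--Schwarz inequality, $y\mapsto K(x+y,x-y)$ is integrable for every $x$. So \eqref{eq:wigner} holds at every point. The function $W_\rho$ is continuous, and $\|W_\rho-W_\sigma\|_\infty\le\pi^{-d}\|\rho-\sigma\|_1$ for any two states.

\begin{lemma}\label{lem:inv}
In Setting~\ref{set:main}, suppose that $W_\rho^-(x,\cdot)$ is integrable for some $x$. Then $W_\rho(x,\cdot)$ is integrable and
\[
K(x+y,x-y)=\int_{\RR^d}e^{2ip\cdot y}\,W_\rho(x,p)\,dp\qquad\forall\,y\in\RR^d.
\]
\end{lemma}

\begin{proof}
As $K$ is bounded and continuous, $\int W_\rho(x,p)e^{-\eps|p|^2}dp\to K(x,x)$ for $\eps\downarrow0$. Monotone convergence shows that $W_\rho^+(x,\cdot)$ is integrable. Fourier inversion gives the formula.
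\end{proof}

\subsection{Entire functions}

We use two classical results.

The first is the theorem of L\'evy and Raikov \cite[Section~7.1]{Lu}. Let $\nu$ be a finite positive measure on $\RR$ whose Fourier transform $\hat\nu(t)=\int e^{it\xi}d\nu(\xi)$ extends to an entire function. Then the integral converges for every complex argument and represents the extension. In particular,
\begin{equation}\label{eq:ridge}
|\hat\nu(z)|\le\hat\nu(i\Im z)\qquad\forall\,z\in\CC.
\end{equation}

The second is the Phragm\'en--Lindel\"of theorem. Let $h$ be holomorphic in a sector of opening $\alpha$, continuous on its closure, and of growth at most $C\exp(C|z|^\sigma)$ with $\sigma\alpha<\pi$. Then $|h|$ is bounded by its supremum over the boundary.

The next lemma is a consequence of the kind used in Morgan's uncertainty principle \cite{Mo}.

\begin{lemma}\label{lem:PL}
\begin{enumerate}[\upshape(i)]
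\item Let $h$ be bounded and continuous on $\{\Re\zeta\ge0\}$ and holomorphic in the interior. If $e^{ks}h(s)$ is bounded on $[0,\infty)$ for every $k>0$, then $h=0$.
\item Let $m\ge2$ be an integer and let $A,B>0$ satisfy $B\sin^m(\pi/2m)<A$. If $\phi$ is entire and
\[
|\phi(t)|\le Ce^{-A|t|^{m+1}}\quad\forall\,t\in\RR,\qquad|\phi(z)|\le Ce^{B|\Im z|^{m+1}}\quad\forall\,z\in\CC,
\]
then $\phi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply the Phragm\'en--Lindel\"of theorem to $e^{k\zeta}h(\zeta)$, first in the two quadrants and then in the half-plane. This gives $|h(\zeta)|\le e^{-k\Re\zeta}\sup|h|$. Let $k\to\infty$.

(ii) Put $\theta=\pi/2m$, choose $A'$ with $B\sin^m\theta<A'<A$, and let $h(z)=\phi(z)\exp(A'z^{m+1})$. On the rays $\arg z=\pm\theta$ we have $\Re z^{m+1}=-|z|^{m+1}\sin\theta$. Hence, on these rays,
\[
|h(z)|\le C\exp\big((B\sin^m\theta-A')|z|^{m+1}\sin\theta\big)\le C.
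\]
On the positive axis, $|h(t)|\le C\exp(-(A-A')t^{m+1})$. Since $(m+1)\theta<\pi$, the function $h$ is bounded in both sectors $0\le\pm\arg z\le\theta$. Now (i) applies to $\zeta\mapsto h(\zeta^{1/m})$.
\end{proof}

\section{Decay and growth}\label{sec:est}

In this section $n\ge2$, and points of $\RR^n$ are written as $x=(x_1,y)$ with $y\in\RR^{n-1}$. Later we take $n=d+1$. For integers $m\ge2$ put
\[
a_m=\frac{2^{1/m}-1}{2},\qquad b_m=\begin{cases}1/3&\text{if }m=2,\\1&\text{if }m\ge3.\end{cases}
\]
These numbers satisfy
\begin{equation}\label{eq:margin}
b_m\sin^m(\pi/2m)<a_m.
\end{equation}
For $m=2$ this is $\sqrt2>4/3$, and for $m=3$ it is $2^{1/3}>5/4$. For $m\ge4$ we have $\sin^m(\pi/2m)<(2/5)^m<1/(3m)<(\log2)/(2m)<a_m$.

\begin{theorem}[Decay and growth]\label{thm:est}
Let $V\ge0$ be a polynomial on $\RR^n$ of degree $2m\ge4$, and let $P$ be its homogeneous part of degree $2m$. Assume that $\max_{|x|=1}P(x)=P(e_1)=1$.

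Every solution of $\Delta U=VU$ on $\RR^n$ extends to an entire function of $x_1$. For each $\eps\in(0,a_m)$ there is $t_0$, independent of $U$, such that for all $t\ge t_0$,
\begin{align}
|U(\pm te_1)|&\le e^{-(a_m-\eps)t^{m+1}}\sup_{B(0,2t)}|U|,\label{eq:decay}\\
|U(\pm ite_1)|&\le e^{(b_m+\eps)t^{m+1}}\sup_{B(0,2t)}|U|.\label{eq:growth}
\end{align}
\end{theorem}

The proof needs two preparatory lemmas. The first continues $U$ by solving a hyperbolic equation, following the classical method of Lewy and Garabedian; see \cite[Chapter~16]{Ga}.

\begin{lemma}\label{lem:cont}
Let $V$ be entire on $\CC^n$, and let $\Delta U=VU$ on $\RR^n$. Then $U$ extends to a smooth function on $\CC\times\RR^{n-1}$ that is holomorphic in the first variable. The function $w(s,x_1,y)=U(x_1+is,y)$ satisfies
\begin{equation}\label{eq:wave}
\partial_s^2w-\Delta_yw+V(x_1+is,y)\,w=0.
\end{equation}
For every compact $Z\subseteq\CC\times\RR^{n-1}$ there are $C$ and $R$, independent of $U$, such that $\sup_Z|U|\le C\sup_{B(0,R)}|U|$.
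\end{lemma}

\begin{proof}
The function $U$ is smooth. Regard \eqref{eq:wave} as a linear wave equation in $(s,y)$ with parameter $x_1$. Let $w$ be its unique smooth solution with $w=U$ and $\partial_sw=i\partial_1U$ at $s=0$.

The operator $\partial_s-i\partial_1$ annihilates $V(x_1+is,y)$. Hence $v=\partial_sw-i\partial_1w$ also solves \eqref{eq:wave}. At $s=0$ we have $v=0$ and
\[
\partial_sv=\Delta_yU-VU+\partial_1^2U=0.
\]
So $v=0$ everywhere, which is the Cauchy--Riemann equation for $w$.

By finite speed of propagation and the standard energy estimates, $\sup_Z|w|$ is bounded by finitely many derivatives of $U$ on a compact subset of $\RR^n$. Interior elliptic estimates give the last assertion.
\end{proof}

\begin{lemma}\label{lem:energy}
Let $w$ be as in Lemma~\ref{lem:cont}, and fix $x_1\in\RR$ and $R>0$. Let $M(s,y)>0$ be smooth. For $0\le s<R$ put $D_s=\{|y|\le R-s\}$ and
\[
\mathcal E(s)=\int_{D_s}\big(|\partial_sw|^2+|\nabla_yw|^2+M|w|^2\big)\,dy.
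\]
Then
\[
\mathcal E'(s)\le\mathcal E(s)\,\sup_{y\in D_s}\left(\frac{|M-V(x_1+is,y)|}{\sqrt M}+\frac{|\partial_sM|}{M}\right).
\]
\end{lemma}

\begin{proof}
Differentiate, integrate by parts and use \eqref{eq:wave}. The boundary terms sum to a non-positive quantity, because $2|\partial_sw||\nabla_yw|\le|\partial_sw|^2+|\nabla_yw|^2$. Thus
\[
\mathcal E'(s)\le\int_{D_s}\big(2|M-V|\,|w|\,|\partial_sw|+|\partial_sM|\,|w|^2\big)\,dy.
\]
It remains to note that $2\sqrt M|w||\partial_sw|\le M|w|^2+|\partial_sw|^2$.
\end{proof}

We shall also use three inequalities for $P$, which are proved in Lemma~\ref{lem:forms} in the appendix. Note that $P\ge0$ because $V\ge0$.

\begin{proof}[Proof of Theorem~\ref{thm:est}]
The extension is provided by Lemma~\ref{lem:cont}. It suffices to treat the plus signs, since $x\mapsto-x$ preserves the hypotheses.

\smallskip\noindent\emph{Step 1: a lower bound for $P$ near $e_1$.}
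Put $\delta=2^{1/m}-1=2a_m$. By Lemma~\ref{lem:forms}(i), $\sqrt P$ is locally Lipschitz with gradient at most $m|x|^{m-1}$. Therefore
\begin{equation}\label{eq:lower}
\sqrt{P(e_1+\xi)}\ge2-(1+|\xi|)^m\ge1-|\xi|/\delta\qquad\text{for }|\xi|\le\delta.
\end{equation}
The second inequality holds because the middle term is concave in $|\xi|$ and agrees with the right-hand side at $|\xi|=0$ and $|\xi|=\delta$.

\smallskip\noindent\emph{Step 2: decay.}
We compare $U$ with a supersolution of Agmon type \cite{Ag}. Since $\int_0^\delta(1-\sigma/\delta)\,d\sigma=a_m$, there are $\delta'<\delta$ and a smooth radial function $\chi$ on the closed ball $\{|\xi|\le\delta'\}$ such that
\[
\chi(0)=0,\qquad\chi=a_m-\eps\text{ on the boundary},\qquad|\nabla\chi(\xi)|<1-|\xi|/\delta\text{ everywhere}.
\]
On $B(te_1,\delta't)$ define $\Phi(x)=\exp\big(t^{m+1}\chi(x/t-e_1)\big)$. Uniformly in $\xi=x/t-e_1$, we have
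\[
\frac{\Delta\Phi}{\Phi}=t^{2m}|\nabla\chi(\xi)|^2+O(t^{m-1}),\qquad V(x)=t^{2m}P(e_1+\xi)+O(t^{2m-1}).
\]
By \eqref{eq:lower}, $\Delta\Phi\le V\Phi$ for large $t$. On the other hand $\Delta|U|\ge V|U|$. As $V\ge0$, the maximum principle yields
\[
|U|\le e^{-(a_m-\eps)t^{m+1}}\,\Phi\,\sup_{B(0,2t)}|U|\qquad\text{on }B(te_1,\delta't).
\]
At the centre this is \eqref{eq:decay}.

\smallskip\noindent\emph{Step 3: the energy for $m\ge3$.}
Let $R=t+1$, $|x_1|\le1$, $0\le s\le t$ and $y\in D_s$. Then
\begin{equation}\label{eq:lot}
|V(x_1+is,y)-P(is,y)|\le CR^{2m-1}.
\end{equation}
By Lemma~\ref{lem:forms}(ii), $|P(is,y)|\le R^{2m}$. With the constant weight $M=R^{2m}$, Lemma~\ref{lem:energy} gives $\mathcal E'\le(2R^m+CR^{m-1})\mathcal E$. Hence
\[
\mathcal E(t)\le\mathcal E(0)\exp(2R^{m+1}+CR^m).
\]

\smallskip\noindent\emph{Step 4: the energy for $m=2$.}
Here the constant weight loses too much. Write $r=R-s$, so that $|y|\le r$, and choose
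\[
M=P(0,y)+s^4+4s^2r^2+R^3.
\]
By Lemma~\ref{lem:forms}(iii),
\[
M-R^3-P(is,y)=4s^2r^2+s^2q(y)-is\,\partial_1P(0,y),\qquad|q(y)|\le2r^2.
\]
By Lemma~\ref{lem:forms}(i), $|\partial_1P(0,y)|^2\le16r^2P(0,y)$. Consequently
\[
|M-R^3-P(is,y)|^2\le36s^4r^4+16s^2r^2P(0,y)\le16s^2r^2M.
\]
Together with \eqref{eq:lot} and $M\ge R^3$, this shows that
\[
\frac{|M-V(x_1+is,y)|}{\sqrt M}\le4s(R-s)+CR^{3/2}.
\]
Also $|\partial_sM|\le CR^3\le CM$. Since $\int_0^R4s(R-s)\,ds=\frac23R^3$, Lemma~\ref{lem:energy} gives
\[
\mathcal E(t)\le\mathcal E(0)\exp\big(\tfrac23R^3+CR^{5/2}\big).
\]

\smallskip\noindent\emph{Step 5: growth.}
In both cases,
\[
\mathcal E(t)\le\mathcal E(0)\exp\big(2b_mt^{m+1}+o(t^{m+1})\big),
\]
uniformly for $|x_1|\le1$. Interior gradient estimates give $\mathcal E(0)\le Ct^L\sup_{B(0,2t)}|U|^2$ for $t\ge3$, with a fixed exponent $L$.

Put $v(x)=U(x+ite_1)$. Since $M\ge1$ and $D_t$ is the unit ball, $\|v\|_{L^2(B(0,1))}^2$ is at most the integral of $\mathcal E(t)$ over $|x_1|\le1$. Moreover, $\Delta v=V(\cdot+ite_1)v$, and the coefficient is $O(t^{2m})$ on $B(0,1)$. The local $L^2$--$L^\infty$ estimate on a ball of radius $t^{-m}$ gives
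\[
|v(0)|\le Ct^{mn/2}\|v\|_{L^2(B(0,1))}.
\]
These estimates combine to \eqref{eq:growth}.
\end{proof}

\section{Wigner negativity: polynomial potentials}\label{sec:poly}

In this section $V\ge0$ is a polynomial on $\RR^d$ of degree $2m\ge4$ with leading homogeneous part $P$, and $\gamma=(m+1)/(2m)$. We use the elementary bound
\begin{equation}\label{eq:young}
\tau k-ck^{2\gamma}\le c^{-m}\tau^{m+1}\qquad\forall\,k,\tau\ge0,\ c>0.
\end{equation}
It holds because the left-hand side is negative unless $k\le(\tau/c)^m$. In particular, a state with $\rho\le Ce^{-cH^\gamma}$ fits into Setting~\ref{set:main}, with $g(E)=e^{-cE^\gamma/2}$ and $N(\tau)\le\exp((2/c)^m\tau^{m+1})$.

\subsection{States with light energy tails}

\begin{theorem}\label{thm:main}
There is $c>0$, depending only on $m$ and $\max_{|x|=1}P(x)$, with the following property. If $\rho$ is a state and $\rho\le Ce^{-cH^\gamma}$ for some $C>0$, then
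\begin{equation}\label{eq:tail}
\int_{\RR^d}W_\rho^-(x,p)\,e^{c|p|^{2\gamma}}\,dp=\infty
\end{equation}
at every point $x$ with $K(x,x)>0$. In particular, $W_\rho$ takes negative values.
\end{theorem}

Such points exist, since $\int K(x,x)\,dx=1$.

\begin{proof}
\emph{Step 1: normalisation.}
Fix $x_0$ with $K(x_0,x_0)>0$. Substitute $x=x_0+\kappa O\tilde x$, where $O$ is orthogonal and $\kappa>0$. This substitution is implemented by a unitary operator. It transforms the Wigner function by the same change of variables together with $p=\kappa^{-1}O\tilde p$. It turns $H$ into $\kappa^{-2}(-\Delta+\tilde V)$, where $\tilde V(\tilde x)=\kappa^2V(x_0+\kappa O\tilde x)$. In both the hypothesis and the conclusion, $c$ is replaced by $c\kappa^{-2\gamma}$. Taking $\kappa^{2m+2}\max_{|x|=1}P=1$ and a suitable $O$, we may assume that
\[
x_0=0,\qquad\max_{|x|=1}P(x)=P(e_1)=1.
\]
The same normalisation then holds for $V$ regarded as a polynomial on $\RR^{d+1}$.

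By \eqref{eq:margin}, we can fix $\eps>0$ so small that $A=2a_m-4\eps$ and $B=2b_m+4\eps$ satisfy $B\sin^m(\pi/2m)<A$. Choose $c$ such that $3^{m+1}(2/c)^m\le\eps$. Then $c$ depends only on $m$.

\smallskip\noindent\emph{Step 2: an entire function.}
Let $U_f$ and $U_j$ be as in Lemma~\ref{lem:lift}, extended by Lemma~\ref{lem:cont}. Define
\begin{equation}\label{eq:phi}
\phi(z)=\sum_jU_j(ze_1,0)\,\overline{U_j(-\bar ze_1,0)}\qquad(z\in\CC).
\end{equation}
Each term is entire. By Lemma~\ref{lem:lift}(i),(ii) and the last assertion of Lemma~\ref{lem:cont}, the series converges absolutely and its partial sums are locally bounded. So $\phi$ is entire by Vitali's theorem. For real $t$ we have $\phi(t)=K(te_1,-te_1)$.

For $t\ge1$, Lemma~\ref{lem:lift}(i) and the choice of $c$ give
\[
\sup_{B(0,2t)}|U_f|\le CN(3t)\|f\|_2\le Ce^{\eps t^{m+1}}\|f\|_2.
\]
We combine this with Theorem~\ref{thm:est}, Lemma~\ref{lem:lift}(ii) and the Cauchy--Schwarz inequality, and obtain
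\begin{equation}\label{eq:phibounds}
|\phi(t)|\le Ce^{-A|t|^{m+1}},\qquad|\phi(it)|\le Ce^{B|t|^{m+1}}\qquad\forall\,t\in\RR.
\end{equation}

\smallskip\noindent\emph{Step 3: the ridge property.}
Suppose that the integral in \eqref{eq:tail} is finite at $x=0$. Let $\nu_\pm$ be the images of the measures $W_\rho^\pm(0,p)\,dp$ under $p\mapsto2p_1$. By Lemma~\ref{lem:inv}, they are finite and $\phi=\hat\nu_+-\hat\nu_-$ on $\RR$. By \eqref{eq:young}, $\hat\nu_-$ is entire and
\[
|\hat\nu_-(z)|\le\int e^{2|\Im z||p|}W_\rho^-(0,p)\,dp\le Ce^{\eps|\Im z|^{m+1}}.
\]
Hence $\hat\nu_+=\phi+\hat\nu_-$ is entire as well. Now \eqref{eq:ridge} and \eqref{eq:phibounds} yield
\[
|\phi(z)|\le\hat\nu_+(i\Im z)+|\hat\nu_-(z)|\le Ce^{B|\Im z|^{m+1}}.
\]
Lemma~\ref{lem:PL}(ii) shows that $\phi=0$. This contradicts $\phi(0)=K(0,0)>0$.
\end{proof}

\begin{corollary}\label{cor:gibbs}
Let $\beta>0$ and let $e^{-\beta H}$ be of trace class. For every $x\in\RR^d$, the set $\{p:W_{\rho_\beta}(x,p)<0\}$ is unbounded. In particular, $\rho_\beta$ is not a mixture of Gaussian states.
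\end{corollary}

\begin{proof}
Since $\gamma<1$, we have $\rho_\beta\le Ce^{-cH^\gamma}$ for every $c$, with $C$ depending on $c$. The kernel of $e^{-\beta H}$ is continuous and strictly positive \cite{Si82}. So \eqref{eq:tail} holds at every $x$. As $W_{\rho_\beta}$ is bounded, $W_{\rho_\beta}^-(x,\cdot)$ cannot have bounded support. Finally, Gaussian states have positive Wigner functions, and hence so do their mixtures.
\end{proof}

\begin{examples}
\begin{enumerate}[(a)]
\item The corollary covers the quartic oscillator and the quartic double well of \cite{BCCR}.
\item It covers every finite anharmonic crystal
\[
V(x)=\sum_j(\lambda x_j^4+\mu x_j^2)+\sum_{j,k}J_{jk}x_jx_k+\text{const},
\]
with $\lambda>0$ and real $\mu$, $J_{jk}$, however small $\lambda$ is.
\item It covers $V(x)=x_1^2x_2^2$ on $\RR^2$, which vanishes on the axes but has a heat semigroup of trace class \cite{Si83}.
\end{enumerate}
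\end{examples}

\begin{corollary}\label{cor:dyn}
Let $\rho_\beta$ be as in Corollary~\ref{cor:gibbs}.
\begin{enumerate}[\upshape(i)]
\item If states $\sigma_t$ converge to $\rho_\beta$ in trace norm as $t\to\infty$, then $W_{\sigma_t}$ takes negative values for all sufficiently large $t$.
\item Let $\mathcal T$ be a positive trace-preserving linear map with $\mathcal T\rho_\beta=\rho_\beta$. If $\sigma$ is a state with $\sigma\le C\rho_\beta$, for instance a state of bounded energy, then $W_{\mathcal T\sigma}$ takes negative values.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), the Wigner functions converge uniformly. In (ii), we have $\mathcal T\sigma\le C\rho_\beta$, so Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Optimality of the exponent}

\begin{theorem}\label{thm:sharp}
There are $c_0>0$ and a state $\rho$ such that $W_\rho\ge0$ and $\tr(\rho\,e^{c_0H^\gamma})<\infty$. In particular, $\rho\le Ce^{-c_0H^\gamma}$.
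\end{theorem}

The state will be one output of a balanced beam splitter. That such states have non-negative Wigner functions is known; see Van Herstraeten and Cerf \cite{VC}. We include the short computation.

\begin{proof}
\emph{Step 1: the state.}
By the theory of Gel'fand and Shilov \cite[Chapter~IV, \S\S7--8]{GS}, there is a non-zero entire function $\psi$ on $\CC^d$ such that, for some $a,b>0$,
\[
|\psi(z)|\le C\exp\big(-a|\Re z|^{m+1}+b|\Im z|^{m+1}\big).
\]
Normalise it so that $\|\psi\|_{L^2(\RR^d)}=1$. Put $\Psi(u,w)=\psi\big(\frac{u+w}{\sqrt2}\big)\psi\big(\frac{u-w}{\sqrt2}\big)$, and let $\rho$ be the state with kernel
\[
K(u,v)=\int_{\RR^d}\Psi(u,w)\overline{\Psi(v,w)}\,dw.
\]
Define $h_x(y)=\psi\big(\frac{x+y}{\sqrt2}\big)\overline{\psi\big(\frac{x-y}{\sqrt2}\big)}$. Then
\[
K(x+y,x-y)=\int h_x(y+w)h_x(y-w)\,dw=(h_x*h_x)(2y).
\]
Since $h_x(-y)=\overline{h_x(y)}$, the Fourier transform of $h_x$ is real. The function $W_\rho(x,\cdot)$ is a positive multiple of its square, so $W_\rho\ge0$.

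\smallskip\noindent\emph{Step 2: moments of the energy.}
Let $H$ act in the variable $u$. For an integer $k\ge1$ put $r=k^{1/(m+1)}$, so that $k/r=r^m$. Fix real $u$ and $w$. Apply Cauchy's estimates $k$ times on polydiscs about $u$ whose radii decrease from $r$ in steps of $r/k$. Each application of $H$ costs a factor of at most
\[
2d(k/r)^2+C(|u|+r)^{2m}\le C(|u|+r)^{2m}.
\]
On the largest polydisc, $|\Psi|\le C\exp(-a'(|u|+|w|)^{m+1}+Ck)$ for some $a'>0$. Moreover, by Young's inequality,
\[
(|u|+r)^{2mk}\le r^{2mk}\exp(2mr^m|u|)\le k^{k/\gamma}\exp\big(\tfrac{a'}2|u|^{m+1}+Ck\big).
\]
It follows that $\|H^k\Psi\|_{L^2(\RR^{2d})}\le C_1^kk^{k/\gamma}$ for a constant $C_1$.

\smallskip\noindent\emph{Step 3: the tail.}
Let $\mu$ be the spectral measure of $H$ in the state $\rho$. Its moment of order $2k$ is $\|H^k\Psi\|_2^2$. Hence $\mu([E,\infty))\le(C_1k^{1/\gamma}/E)^{2k}$. For large $E$ we choose $k=\lfloor(E/(eC_1))^\gamma\rfloor$ and obtain $\mu([E,\infty))\le e^{-2k}$. So $\int e^{c_0E^\gamma}d\mu(E)<\infty$ for small $c_0>0$.

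This means that $S=e^{c_0H^\gamma/2}\rho^{1/2}$ is a Hilbert--Schmidt operator. Therefore
\[
\rho=e^{-c_0H^\gamma/2}SS^*e^{-c_0H^\gamma/2}\le\|S\|^2e^{-c_0H^\gamma}.\qedhere
\]
\end{proof}

\section{Wigner negativity: non-polynomial potentials}\label{sec:nonpoly}

The same tools apply to two further classes of potentials, and here no comparison of constants is needed.

\begin{theorem}\label{thm:nonpoly}
Let $V\colon\RR^d\to[0,\infty)$ be continuous, let $\beta>0$, and let $e^{-\beta H}$ be of trace class. Then $W_{\rho_\beta}$ takes negative values in each of the following cases.
\begin{enumerate}[\upshape(i)]
\item $V$ extends to an entire function, and there are a unit vector $\omega$ and $\kappa>0$ such that $V\ge e^{\kappa t}$ on $B(t\omega,1)$ for all large $t$.
\item $V$ is real-analytic on some non-empty open set, but not on all of $\RR^d$.
\end{enumerate}
\end{theorem}

Case (i) includes $V(x)=\cosh x$ and a Toda chain in a harmonic trap. Case (ii) includes $|x|^\alpha$ for $\alpha>0$ other than an even integer. It also includes every non-zero compactly supported continuous perturbation of a harmonic potential.

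In case (ii) we use Browder's theorem \cite{Br}. It states that a continuous function $F(a,b)$ on an open subset of $\RR^d\times\RR^d$ is real-analytic if it is smooth in each variable separately and, locally uniformly,
\[
|\partial_a^\alpha F|+|\partial_b^\alpha F|\le C^{|\alpha|+1}|\alpha|!\qquad\text{for all multi-indices }\alpha.
\]

\begin{proof}[Proof of Theorem~\ref{thm:nonpoly}]
Suppose that $W_{\rho_\beta}\ge0$. Recall that the kernel $K$ of $\rho_\beta$ is strictly positive.

(i) We may take $\omega=e_1$. As in Step~2 of the proof of Theorem~\ref{thm:main}, the function $\phi$ in \eqref{eq:phi} is entire. By Lemma~\ref{lem:inv} and \eqref{eq:ridge}, it is bounded on every horizontal strip.

Put $n=d+1$ and $\lambda=e^{\kappa t/2}$. On the unit ball about $(te_1,0)$ in $\RR^n$, with centred coordinates $\xi$, consider $\Phi=\sum_{l=1}^n\cosh(\lambda\xi_l)$. It satisfies $\Delta\Phi=\lambda^2\Phi\le V\Phi$. It equals $n$ at the centre and is at least $\frac12e^{\lambda/\sqrt n}$ on the boundary. The maximum principle and Lemma~\ref{lem:lift} give
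\[
|\phi(t)|\le C\exp\big(-e^{\kappa t/2}/\sqrt n\big)\qquad\text{for large }t.
\]
Lemma~\ref{lem:PL}(i) therefore applies to $\zeta\mapsto\phi\big(\frac4\kappa\log(1+\zeta)\big)$. Hence $\phi=0$, which contradicts $\phi(0)=K(0,0)>0$.

(ii) After a translation, $V$ is analytic on a ball $B(0,r)$. We show that it is then analytic on $B(0,2r)$. Iterating this contradicts the hypothesis.

The interior analytic estimates of Morrey and Nirenberg \cite{MN} give
\[
|\partial_x^\alpha U_f(x,0)|\le C^{|\alpha|+1}|\alpha|!\,\|f\|_2
\]
locally uniformly for $x\in B(0,r)$. By Lemma~\ref{lem:lift}(ii), $K$ is analytic on $B(0,r)\times B(0,r)$. For the same reason,
\begin{equation}\label{eq:dv}
|\partial_v^\alpha K(u,v)|\le C^{|\alpha|+1}|\alpha|!
\end{equation}
for all $u\in\RR^d$, locally uniformly for $v\in B(0,r)$.

By Lemma~\ref{lem:inv}, the even moments of the positive measure $W_{\rho_\beta}(x,p)\,dp$ are given by derivatives of $K(x+y,x-y)$ at $y=0$. Hence
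\[
\int|p|^lW_{\rho_\beta}(x,p)\,dp\le C^{l+1}l!\qquad\forall\,l\ge0,
\]
locally uniformly for $x\in B(0,r)$. Differentiating the formula of Lemma~\ref{lem:inv} at an arbitrary $y$, we obtain
\begin{equation}\label{eq:dy}
|(\partial_u-\partial_v)^\alpha K(u,v)|\le C^{|\alpha|+1}|\alpha|!,
\end{equation}
locally uniformly for $(u+v)/2\in B(0,r)$.

Let $|u_0|<2r$. Both \eqref{eq:dv} and \eqref{eq:dy} hold near $(u_0,0)$. Browder's theorem, applied to $F(a,b)=K(a,b-a)$, shows that $K$ is analytic near this point. Since $\rho_\beta$ commutes with $H$, we have $(\Delta_u-\Delta_v)K=(V(u)-V(v))K$. Thus
\[
V(u)=V(0)+\frac{(\Delta_uK-\Delta_vK)(u,0)}{K(u,0)}
\]
is analytic near $u_0$.
\end{proof}

\subsection*{Open problem}

We expect that, among all continuous potentials with a Gibbs state, only the quadratic ones have a non-negative thermal Wigner function. Our results do not cover analytic potentials such as $x^2+\cos x$ or $x^2+(1+x^2)^{-1}$. For these, the decay of $K$ on the real axis is only Gaussian, and Lemma~\ref{lem:PL} gives no contradiction. Nowhere analytic potentials are not covered either.

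\appendix

\section{Inequalities for non-negative forms}

We use the Bernstein--Szeg\H{o} inequality \cite[Chapter~4, Theorem~1.1]{DL}. If $S$ is a real trigonometric polynomial of degree at most $N$ and $|S|\le1$, then $(S')^2+N^2S^2\le N^2$. Applying it twice gives $|S''|\le N^2$. Part (ii) of the next lemma is a special case of the classical bound for a real form in terms of the Lie norm.

\begin{lemma}\label{lem:forms}
Let $n\ge2$, and let $P\ge0$ be a homogeneous polynomial of degree $2m$ on $\RR^n$ with $\max_{|x|=1}P(x)=P(e_1)=1$. Let $x\in\RR^n$, $s\in\RR$ and $y\in\RR^{n-1}$.
\begin{enumerate}[\upshape(i)]
\item $|\nabla P(x)|\le2m|x|^{m-1}\sqrt{P(x)}$.
\item $|P(is,y)|\le(|s|+|y|)^{2m}$.
\item If $m=2$, there is a real quadratic form $q$ with $|q(y)|\le2|y|^2$ such that
\[
P(is,y)=s^4-s^2q(y)+is\,\partial_1P(0,y)+P(0,y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For orthonormal vectors $e,e'$ put $T(\theta)=P(e\cos\theta+e'\sin\theta)$. Then $0\le T\le1$, and the Bernstein--Szeg\H{o} inequality for $S=2T-1$ gives
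\begin{equation}\label{eq:BS}
(T')^2\le4m^2T(1-T),\qquad|T''|\le2m^2.
\end{equation}

(i) By homogeneity, assume $|x|=1$. Take $e=x$, and choose $e'$ so that $\nabla P(x)$ lies in the span of $e$ and $e'$. Euler's identity and \eqref{eq:BS} yield
\[
|\nabla P(x)|^2=4m^2T(0)^2+T'(0)^2\le4m^2T(0).
\]

(ii) Write $(0,y)=|y|e'$ with a unit vector $e'\perp e_1$, and consider
\[
Q(\zeta,\zeta')=P\Big(\frac{\zeta+\zeta'}2\,e_1+\frac{\zeta-\zeta'}{2i}\,e'\Big).
\]
If $|\zeta|=|\zeta'|=1$, the argument of $P$ is a unimodular multiple of a real unit vector, so $|Q|\le1$. The maximum principle on the bidisc and homogeneity give $|Q(\zeta,\zeta')|\le\max\{|\zeta|,|\zeta'|\}^{2m}$. Take $\zeta=i(s+|y|)$ and $\zeta'=i(s-|y|)$.

(iii) Since $e_1$ maximises $P$ on the sphere, the coefficient of $x_1^3$ vanishes. Thus
\[
P(x_1,y)=x_1^4+x_1^2q(y)+x_1\partial_1P(0,y)+P(0,y)
\]
for a quadratic form $q$. For $|y|=1$, $e=e_1$ and $e'=(0,y)$ we find $T''(0)=2q(y)-4$. By maximality and \eqref{eq:BS}, $-8\le T''(0)\le0$. Hence $|q(y)|\le2$.
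\end{proof}

\end{document}
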